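\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sol}{\mathcal{X}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}

\title{The sharp mean-field bound for planar Ising ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
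Fisher and Griffiths showed that the critical temperature of an Ising ferromagnet is at most the largest total coupling of a spin to its neighbours. We determine the best constant in this bound for doubly periodic planar graphs, with arbitrary degrees, couplings and unit cell. It equals $2/(3\ln 3)=0.6068\ldots$, and it is attained only by the homogeneous triangular lattice. The best upper bound available so far was $2/\pi=0.6366\ldots$. The proof uses Chelkak's $s$-embeddings. We show that optimal couplings live on a triangulation whose Minkowski edge lengths form a circle packing metric, and we conclude by a maximum principle involving the radii of the circles.
\end{abstract}

\section{Introduction}

One of the oldest general results on the Ising model is the mean-field bound of Fisher \cite{Fisher} and Griffiths \cite{Griffiths}. For a ferromagnet with coupling constants $(J_e)$ on the edges of a graph, it reads
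\begin{equation}\label{eq:mf}
T_c\leq\|J\|,\qquad\text{where}\quad \|J\|:=\sup_v\sum_{e\ni v}J_e .
\end{equation}
The constant $1$ cannot be lowered in general, since it is approached in high dimension. On the classical planar lattices, however, \eqref{eq:mf} is far from an equality. The exact solutions \cite{Onsager,Houtappel} give the values $0.5062\ldots$, $0.5672\ldots$ and $2/(3\ln3)=0.6068\ldots$ for the ratio $T_c/\|J\|$ on the homogeneous hexagonal, square and triangular lattices.

Planarity alone forces such a gap. A bound of Lis on the Kac--Ward operator \cite{Lis1} implies that a doubly periodic planar graph always has a vertex $v$ with
\begin{equation}\label{eq:lis}
\sum_{e\ni v}\arctan\tanh(J_e/T_c)\geq\frac\pi2 .
\end{equation}
In particular $T_c\leq\frac2\pi\|J\|$. The best planar constant in \eqref{eq:mf} therefore lies between $0.6068$ and $0.6367$. Inequality \eqref{eq:lis} leaves room for improving on the triangular lattice by spreading the coupling of a spin over many weak edges. Euler's formula does not rule this out, because it only controls the average degree, whereas $T_c$ may be governed by a sparse set of vertices.

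How high the critical temperature of a planar lattice can be has recently been studied in the case of unit couplings and maximal degree $q$. Joseph and Boettcher \cite{JB} gave an upper bound with leading term $2q/\pi$. With Walsh \cite{JWB}, they constructed lattices with arbitrarily high $T_c$ and conjectured that the Apollonian lattices are optimal. Sch\"urmann \cite{Schuermann} disproved this conjecture and showed that the supremum of $T_c$ is $(1+o(1))\sqrt{\mathrm{e}q}$. In this article we solve the extremal problem in which the couplings are free and the bound on the degree is replaced by a bound on $\|J\|$.

\begin{theorem}\label{theo:main}
Let $G$ be a connected, simple, doubly periodic planar graph, with positive doubly periodic coupling constants $J$. Then
\[
T_c\leq\frac{2}{3\ln 3}\,\|J\| .
\]
Equality holds if and only if $G$ is the triangular lattice and $J$ is constant.
\end{theorem}

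The inequality also holds with multiple edges, since parallel couplings add up. For unit couplings it gives $T_c\leq 2q/(3\ln3)$. This is stronger than the consequence $\tanh(1/T_c)\geq\tan(\pi/2q)$ of \eqref{eq:lis} for every $q\geq7$, although for large $q$ it is weaker than the bounds of order $\sqrt q$ discussed in \cite{Schuermann}.

Our main tool is the $s$-embedding of a critical model \cite{Chelkak1,Chelkak2}. This is a tiling of the plane by tangential quadrilaterals, obtained by squaring a solution of a linear system called the propagation equation. It lifts to the Minkowski space $\R^{2,1}$, with a periodic height function $Q$. We show that the derivative of $T_c$ with respect to a coupling is proportional to the Minkowski length of the corresponding edge, even if the edge is not yet present. At an optimum, the Lagrange conditions then say that these lengths have the form $z_u+z_v$, as in a circle packing, and Ptolemy's relation forces all the faces to be triangles. Finally, we prove that the total coupling is large enough at any vertex minimizing $Q+2cz$, for an explicit constant $c$.

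Two of these steps adapt familiar ideas. Reading a geometric structure off the optimality conditions of an extremal problem is a standard strategy in spectral geometry, see for instance \cite{Nadirashvili}. Maximum principles for height functions such as $Q$ go back to Smirnov \cite{Smirnov}. A different link between circles and critical Ising models was found by Lis \cite{Lis2}.

\subsection*{Organization of the paper}

Section~\ref{sec:def} recalls the criticality condition and the $s$-embedding of a periodic model. In Section~\ref{sec:var} we compute the first variation of the critical temperature and introduce packing weights. Section~\ref{sec:max} contains the maximum principle. In Section~\ref{sec:proof} we prove Theorem~\ref{theo:main}, and we show that $\|J\|$ cannot be replaced by the spectral radius of $J$. Appendix~\ref{sec:app} proves the elementary inequalities used in Section~\ref{sec:max}.

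\section{Definitions}\label{sec:def}

In this section we fix the notation and state the two theorems on periodic Ising models on which we rely. For $\alpha,\alpha'\in\C$ we write $\alpha\wedge\alpha'=\Im(\overline\alpha\alpha')$.

\subsection{Periodic graphs and criticality}

A \emph{periodic graph} is a connected, simple, locally finite graph $G$ embedded in the plane, invariant under a lattice of translations $\Lambda\simeq\Z^2$, with finite quotient. Its faces are bounded. We denote its sets of vertices, edges and faces by $V$, $E$ and $F$. Given periodic couplings $K:E\to(0,\infty)$, let $\beta_c(K)\in(0,\infty)$ be the critical inverse temperature of the Ising model with Hamiltonian $-\sum_{uv\in E}K_{uv}\sigma_u\sigma_v$. By the Griffiths inequalities, it is non-increasing in the couplings. We call $K$ \emph{critical} if $\beta_c(K)=1$, and we set
\[
\ell_v=2\sum_{e\ni v}K_e .
\]
Taking $K=J/T_c$, the inequality of Theorem~\ref{theo:main} says that $\max_v\ell_v\geq3\ln3$ for all critical couplings.

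For an even subgraph $\gamma$ of the toroidal graph $G/\Lambda$, let $\operatorname{sgn}(\gamma)$ be $1$ if $\gamma$ is trivial in $H_1(\R^2/\Lambda;\Z/2\Z)$, and $-1$ otherwise. Set
\[
P(K)=\sum_{\gamma}\operatorname{sgn}(\gamma)\prod_{e\in\gamma}\tanh K_e .
\]

\begin{proposition}[{\cite[Theorem 1.1]{CD}}]\label{prop:CD}
The number $\beta_c(K)$ is the unique $\beta\in(0,\infty)$ such that $P(\beta K)=0$.
\end{proposition}

The next lemma allows us to take limits in which some couplings vanish.

\begin{lemma}\label{lemma:core}
Let $K\geq0$ be periodic couplings on $G$ with $P(K)=0$. Then the support of $K$ contains a $2$-connected periodic graph $G_0$ on which $K$ is critical.
\end{lemma}

\begin{proof}
Suppose that the cycles of the support do not span $H_1(\R^2/\Lambda;\Z/2\Z)$. On their span, $\operatorname{sgn}$ is then a character. Hence $P(K)$ is a positive multiple of the partition function of a finite Ising model with couplings $\pm K_e$, and it cannot vanish.

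The support therefore contains two simple cycles with independent classes. Their lifts are bi-infinite paths, and every lift of the first meets every lift of the second. The union of these lifts is thus $2$-connected. The block $G_0$ of the support which contains it is $\Lambda$-invariant, so its faces are bounded. The other edges of the support form finite components, each containing at most one vertex of $G_0$. These components contribute a positive factor to $P(K)$. Hence the polynomial $P$ of $G_0$ vanishes at $K$, and Proposition~\ref{prop:CD} applies.
\end{proof}

\subsection{The propagation equation and $s$-embeddings}

Let $G$ be a $2$-connected periodic graph, so that its faces are bounded by simple cycles. A \emph{corner} is a pair $(v,f)$ of a vertex and an incident face. The \emph{corner graph} joins the corners that are consecutive around a vertex or around a face. Its faces correspond to the elements of $V\cup E\cup F$. Consider its double cover which branches over all these faces. A \emph{spinor} is a function on this cover which takes opposite values on the two sheets. The product of two spinors is a function on the corners.

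Let $e=uv$ be an edge, directed from $u$ to $v$, with the face $f$ on its right and the face $g$ on its left. We always lift the corners
\[
a=(u,f),\qquad a'=(u,g),\qquad b'=(v,g),\qquad b=(v,f)
\]
so that they form a path, in this order, in the double cover. The next vertex around $e$ is then the other lift of $a$. A spinor $X$ solves the \emph{propagation equation} if, for every edge,
\begin{equation}\label{eq:prop}
\begin{pmatrix}X_{a'}\\X_{b'}\end{pmatrix}
=\begin{pmatrix}\cosh2K_e&\sinh2K_e\\ \sinh2K_e&\cosh2K_e\end{pmatrix}
\begin{pmatrix}X_{a}\\X_{b}\end{pmatrix}.
\end{equation}
This does not depend on the direction of $e$. When $K_e>0$, it expresses each value around $e$ as a combination of its two neighbours, with the positive coefficients $\tanh 2K_e$ and $1/\cosh 2K_e$. In particular, two consecutive values around $e$ determine the other two.

The following is the existence theorem for the canonical $s$-embedding of a critical periodic model. It is stated in \cite[Lemma 2.3]{Chelkak2} and builds on \cite{KLRR}.

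\begin{proposition}[\cite{Chelkak2,KLRR}]\label{prop:semb}
Let $K$ be critical couplings on a $2$-connected periodic graph. There exist a complex solution $X$ of \eqref{eq:prop}, invariant up to sign under $\Lambda$, and functions $S:V\cup F\to\C$ and $Q:V\cup F\to\R$ satisfying
\begin{equation}\label{eq:SQ}
S(f)-S(v)=X_{(v,f)}^2,\qquad Q(f)-Q(v)=|X_{(v,f)}|^2
\end{equation}
at every corner, with the following two properties. The quadrilaterals $S(u)S(f)S(v)S(g)$ associated with the edges are non-degenerate and form a proper tiling of the plane. The function $Q$ is $\Lambda$-periodic.
\end{proposition}

We fix such an $X$. After conjugating it if necessary, the quadrilaterals are positively oriented. By the orientation lemma of \cite[Section 3.2.2]{MRT}, this means that the arguments of $X_a,X_{a'},X_{b'},X_b,-X_a$ increase strictly, by $\pi$ in total. By \eqref{eq:SQ}, the four increments are the half-angles of the quadrilateral. As the tiling is proper, we obtain:
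\begin{equation}\label{eq:wind}
\parbox{0.8\textwidth}{along one counterclockwise turn around a vertex or a face of $G$, the argument of $X$ increases strictly, by $\pi$ in total.}
\end{equation}

Let $v_1,\dots,v_m$ be the vertices of a face in counterclockwise order, and let $X_1,\dots,X_m$ be the values of $X$ at consecutive lifts of its corners. For $i<j$ we set
\[
w_{v_iv_j}=w_{v_jv_i}=X_i\wedge X_j ,
\]
which is positive by \eqref{eq:wind}. It follows from \eqref{eq:SQ} that
\[
4w_{uv}^2=|S(u)-S(v)|^2-(Q(u)-Q(v))^2 .
\]
Thus $2w_{uv}$ is a distance in $\R^{2,1}$. It is $\Lambda$-periodic, and it does not depend on the face containing $u$ and $v$. For an edge $e$, we have $w_e=X_a\wedge X_b=X_{a'}\wedge X_{b'}$.

For $\tau\in\Lambda$, let the translation $2\tau$ act on the double cover as the square of either lift of $\tau$. We denote by $\Sol(K)$ the space of real solutions of \eqref{eq:prop} that are invariant under $2\Lambda$. The next fact is known. We include a proof by counting sign changes, in the manner of \cite{GGT}.

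\begin{lemma}\label{lemma:dim}
For critical $K$, the spinors $\Re X$ and $\Im X$ form a basis of $\Sol(K)$.
\end{lemma}

\begin{proof}
They are independent because $w_e>0$. Consider a nowhere vanishing element of $\Sol(K)$. It changes sign an odd number of times around each vertex, edge and face. Around an edge it changes sign only once, since no value can have a sign opposite to that of both its neighbours. Every edge of the corner graph separates an element of $E$ from an element of $V\cup F$, and $|E|=|V|+|F|$ on the torus $\R^2/2\Lambda$. Hence there is exactly one sign change around each vertex.

If $\dim\Sol(K)\geq3$, some non-zero $Y\in\Sol(K)$ vanishes at the four corners of an edge. By connectedness, there are two consecutive edges at some vertex $v$ such that $Y$ vanishes around one of them and not around the other. Up to sign, the values of $Y$ around $v$ then read $Y_0,0,0,\dots,-Y_0$, with $Y_0>0$. By \eqref{eq:wind}, we can choose $\alpha\in\C$ such that $Z=\Re(\alpha X)$ vanishes nowhere, is negative at the first of these two zeros, and is positive at the second. For small $\epsilon>0$, the solution $Y+\epsilon Z$ vanishes nowhere and has at least three sign changes around $v$, a contradiction.
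\end{proof}

\section{Varying the couplings}\label{sec:var}

We now identify $w$ with the gradient of the critical temperature, and we study the conditions that it will satisfy at an optimum. Throughout the section, $K$ is critical on a $2$-connected periodic graph $G$. A \emph{diagonal} of a face is a pair of non-consecutive vertices of that face.

\subsection{The first variation}

\begin{proposition}\label{prop:var}
Let $G'$ be a simple graph obtained from $G$ by adding a periodic, possibly empty, set of diagonals, at most one in each face. Extend $K$ by $0$ to the new edges. Let $\eta$ be a periodic real function on the edge set $E'$ of $G'$ which is non-negative on the new edges. Then, as $\epsilon\downarrow0$,
\[
\beta_c(K+\epsilon\eta)=1-\frac{\epsilon}{W}\sum_{e\in E'/\Lambda}\eta_ew_e+o(\epsilon),
\qquad\text{where}\quad W=\sum_{e\in E/\Lambda}K_ew_e .
\]
\end{proposition}

\begin{proof}
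We may assume that $\eta>0$ on the new edges. Write $\beta_\epsilon=\beta_c(K+\epsilon\eta)$. Since $K+\epsilon\eta\geq(1-O(\epsilon))K$, we have $\limsup\beta_\epsilon\leq1$. Any limit point $\beta$ satisfies $P(\beta K)=0$, and $P(0)=1$. Hence $\beta_\epsilon\to1$ by Proposition~\ref{prop:CD}, and the critical couplings $K^\epsilon=\beta_\epsilon(K+\epsilon\eta)$ tend to $K$.

A new edge splits one corner in two at each of its ends. When its coupling is $0$, equation \eqref{eq:prop} says that the two halves carry the same value. The solutions on $(G',K)$ are therefore the same as those on $(G,K)$, and the formula $w_e=X_a\wedge X_b$ also holds for the new edges. By Lemma~\ref{lemma:dim}, the spaces $\Sol(K^\epsilon)$ and $\Sol(K)$ are planes in the finite-dimensional space of $2\Lambda$-invariant spinors of $G'$. Every limit of the former is contained in the latter, so $\Sol(K^\epsilon)\to\Sol(K)$. Set $Y=\Re X$, and choose $Z=Z^\epsilon\in\Sol(K^\epsilon)$ converging to $\Im X$.

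The steps $a\to a'$ and $b'\to b$ go counterclockwise around $u$ and $v$ respectively. Telescoping around every vertex gives
\[
\sum_{e\in E'/2\Lambda}\big[(Y_{a'}Z_{a'}-Y_{b'}Z_{b'})-(Y_aZ_a-Y_bZ_b)\big]=0 .
\]
With $\delta_e=2(K^\epsilon_e-K_e)$, equation \eqref{eq:prop} turns the term of the edge $e$ into
\[
(\cosh\delta_e-1)(Y_aZ_a-Y_bZ_b)+\sinh\delta_e\,(Y_aZ_b-Y_bZ_a)=\delta_e\,(w_e+o(1)).
\]
Since $\delta_e/2=(\beta_\epsilon-1)K_e+\beta_\epsilon\epsilon\eta_e$, we get
\[
(\beta_\epsilon-1)(W+o(1))+\epsilon\Big(\sum_{e\in E'/\Lambda}\eta_ew_e+o(1)\Big)=0 . \qedhere
\]
\end{proof}

\subsection{Packing weights}

\begin{definition}
A \emph{packing weight} is a function $z:V\to[0,\infty)$ such that $w_{uv}=z_u+z_v$ for every edge $uv$.
\end{definition}

Since $w>0$, a packing weight does not vanish at two adjacent vertices. The next lemma will show that it is always profitable to subdivide a face that is not a triangle.

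\begin{lemma}\label{lemma:ptolemy}
Let $z$ be a packing weight. Every face of degree $m\geq4$ has a diagonal $uv$ such that $w_{uv}>z_u+z_v$.
\end{lemma}

\begin{proof}
Suppose not. Label the vertices of the face by $1,\dots,m$ counterclockwise, with $z_1>0$. The ratio $w_{1j}/(z_1+z_j)$ equals $1$ for $j\in\{2,m\}$ and is at most $1$ in between. Its minimum $\lambda>0$ is therefore attained at some $j$ with $3\leq j\leq m-1$. The determinants $w_{ik}=X_i\wedge X_k$ satisfy Ptolemy's relation
\[
w_{1j}\,w_{j-1,j+1}=w_{1,j-1}\,w_{j,j+1}+w_{1,j+1}\,w_{j-1,j}.
\]
The left-hand side is at most $\lambda(z_1+z_j)(z_{j-1}+z_{j+1})$. The right-hand side is at least $\lambda$ times
\begin{multline*}
(z_1+z_{j-1})(z_j+z_{j+1})+(z_1+z_{j+1})(z_{j-1}+z_j)\\
=(z_1+z_j)(z_{j-1}+z_{j+1})+2z_1z_j+2z_{j-1}z_{j+1}.
\end{multline*}
Hence $z_j=0$ and $z_{j-1}z_{j+1}=0$, so $z$ vanishes at two adjacent vertices. This is impossible.
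\end{proof}

\section{A maximum principle}\label{sec:max}

The purpose of this section is to establish the desired bound in the presence of a packing weight.

\begin{proposition}\label{prop:max}
Let $K$ be critical on a periodic triangulation $G$ which admits a periodic packing weight. Then $\max_v\ell_v\geq3\ln3$. If equality holds, then $G$ is the triangular lattice and $K\equiv\frac14\ln3$.
\end{proposition}

\subsection{An auxiliary function}

We use the constants
\[
\kappa=\frac{3\ln3}{\pi}=1.04909\ldots,\qquad c=\frac2{\sqrt3}-\kappa=0.10560\ldots,\qquad M=0.075 .
\]
For $|x|\leq0.9$ and $|p|\leq1$, let
\[
\rho(x)=\frac{x}{\sqrt{1-x^2}},\qquad \Phi(x,p)=\artanh x-\kappa\arcsin x+cp\,\rho(x).
\]
We truncate $\Phi$ by setting
\[
\Psi(x,p)=
\begin{cases}
\max\big(-M,\min(M,\Phi(x,p))\big)&\text{if }|x|\leq0.9,\\
\pm M&\text{if }\pm x\geq0.9 .
\end{cases}
\]
The two definitions agree at $x=\pm0.9$, because $\Phi(0.9,p)\geq\Phi(0.9,-1)=0.0794\ldots>M$. As a function of $x$, $\Psi$ is odd, continuous and piecewise smooth. It satisfies one inequality adapted to edges and one adapted to corners. Both are proved in Appendix~\ref{sec:app}.

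\begin{lemma}\label{lemma:edge}
Let $x\in\R$, $y>0$ and $|p|\leq1$. Suppose that $h:=(1-x^2-y^2)/(2y)$ is at least $cp$. Then, for both one-sided derivatives,
\[
2(1-\kappa y)\geq(1-x^2+y^2)\,\partial_x\Psi(x,p).
\]
The inequality is strict unless $p=h=0$.
\end{lemma}

\begin{lemma}\label{lemma:corner}
Let $z_0,z_1,z_2\geq0$. For $i\in\{1,2\}$, suppose that $w_i:=z_0+z_i$ is positive, and set $p_i=(z_0-z_i)/w_i$. If $x_1,x_2\in\R$ satisfy
\begin{equation}\label{eq:corner}
w_2(1-x_1)+w_1(1-x_2)=2z_0,
\end{equation}
then $\Psi(x_1,p_1)+\Psi(x_2,p_2)\geq0$.
\end{lemma}

\subsection{The curve around an extremal vertex}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
Let $z$ be the packing weight. The function $Q+2cz$ is periodic on $V$, so it attains its minimum at some vertex $u$. We show that $\ell_u\geq3\ln3$.

\medskip\noindent\emph{Edges.} For an edge $e=uv$, consider the arc of hyperbola
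\[
\Gamma(t)=X_a\cosh t+X_b\sinh t,\qquad 0\leq t\leq2K_e .
\]
By \eqref{eq:prop}, the pair $(\Gamma,\Gamma')$ goes from $(X_a,X_b)$ to $(X_{a'},X_{b'})$. Along the arc,
\[
\Gamma\wedge\Gamma'=w_e,\qquad |\Gamma|^2-|\Gamma'|^2=|X_a|^2-|X_b|^2=Q(v)-Q(u).
\]
Write $\Gamma'/\Gamma=x+iy$, so that $y=w_e/|\Gamma|^2>0$ is the angular speed of $\Gamma$. Since $\Gamma''=\Gamma$, we have $x'=1-x^2+y^2$. Set $p_e=(z_u-z_v)/(z_u+z_v)$. By the choice of $u$,
\[
h_e:=\frac{1-x^2-y^2}{2y}=\frac{Q(v)-Q(u)}{2w_e}\geq cp_e .
\]
Integrating the inequality of Lemma~\ref{lemma:edge}, and using that $\Psi$ is odd, we obtain
\begin{equation}\label{eq:arc}
2\int_0^{2K_e}(1-\kappa y)\,dt\ \geq\ \Psi\big(x(2K_e),p_e\big)+\Psi\big(-x(0),p_e\big),
\end{equation}
with strict inequality unless $p_e=h_e=0$.

The arcs of the edges at $u$ fit together into a curve of total duration $\ell_u$. By \eqref{eq:wind}, this curve turns by $\pi$ around the origin. The left-hand sides of \eqref{eq:arc} therefore add up to $2(\ell_u-3\ln3)$. We group the terms on the right-hand sides by corners.

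\medskip\noindent\emph{Corners.} Consider a triangle $uv_1v_2$, where the edge $e_2=uv_2$ follows $e_1=uv_1$ counterclockwise around $u$. Write $w_i=w_{e_i}$. Let $A$ be the position of the curve at this corner, and let $A_-$ and $A_+$ be its velocities just before and just after. By our convention on lifts, $-A_+,A,A_-$ are the values of $X$ at consecutive lifts of the corners of the triangle at $v_2,u,v_1$. Hence
\[
A\wedge A_-=w_1,\qquad A\wedge A_+=w_2,\qquad A_-\wedge A_+=w_{v_1v_2}=w_1+w_2-2z_u .
\]
The linear relation between these three vectors is thus
\begin{equation}\label{eq:kink}
w_2\,\frac{A_-}{A}-w_1\,\frac{A_+}{A}=w_1+w_2-2z_u .
\end{equation}
Set $x_1=\Re(A_-/A)$ and $x_2=-\Re(A_+/A)$. The real part of \eqref{eq:kink} is \eqref{eq:corner}, with $z_0=z_u$. The corner contributes $\Psi(x_1,p_{e_1})+\Psi(x_2,p_{e_2})$, which is non-negative by Lemma~\ref{lemma:corner}. This proves that $\ell_u\geq3\ln3$.

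\medskip\noindent\emph{Equality.} If $\max_v\ell_v=3\ln3$, then $p_e=h_e=0$ for every edge at $u$. The neighbours of $u$ thus have the same values of $z$ and $Q$ as $u$, so they are also minimizers. By connectedness, $p_e=h_e=0$ everywhere, and $\ell_v=3\ln 3$ for all $v$.

Consequently $x^2+y^2=1$ along every arc. At every corner, the imaginary part of \eqref{eq:kink} shows that $y$ is continuous, so $x_1^2=x_2^2$. The real part gives $x_1+x_2=1$, so $x_1=x_2=\frac12$. On each arc, $x$ therefore goes from $-\frac12$ to $\frac12$ with $x'=2(1-x^2)$, which gives $2K_e=\frac12\ln3$. All the degrees are then equal to $6$, and $G$ is the triangular lattice.
\end{proof}

\begin{remark}
If one simply minimizes $Q$, then $h_e\geq0$, so that $y\leq1$ and $\ell_u\geq\pi$. This requires no packing weight and recovers the constant $2/\pi$. The term $2cz$ slows the curve down along the edges that lead to smaller circles, and this compensates for a degree larger than $6$.
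\end{remark}

\section{The optimal constant}\label{sec:proof}

In this section we produce packing weights as Lagrange multipliers and prove Theorem~\ref{theo:main}.

\subsection{The inequality}

Fix integers $n\geq1$ and $r\geq2$. Let $\mathcal C_n$ be the set of pairs $(G,K)$, where $G$ is a $2$-connected periodic graph with at most $n$ vertices modulo $\Lambda$ and $K$ is critical. We minimize over $\mathcal C_n$ the quantity
\[
\mathcal E(K)=\sum_{v\in V/\Lambda}\ell_v^{\,r}.
\]
The minimum is attained. Indeed, $G/\Lambda$ has at most $3n$ edges, so there are finitely many such maps up to homeomorphisms of the torus, and homeomorphisms do not change $P$. We may therefore take a minimizing sequence on a fixed graph. It is bounded, and a limit point $K\geq0$ satisfies $P(K)=0$. Lemma~\ref{lemma:core} then gives an element of $\mathcal C_n$ without increasing $\mathcal E$.

Let $(G,K)$ be a minimizer, and set
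\[
z_v=\frac{2W\ell_v^{\,r-1}}{\mathcal E(K)}>0 .
\]
Let $uv$ be an edge, or a diagonal whose ends are not adjacent in $G$, and let $\eta$ be the indicator function of its orbit. The couplings $K^\epsilon=\beta_c(K+\epsilon\eta)(K+\epsilon\eta)$ define an element of $\mathcal C_n$. By Proposition~\ref{prop:var},
\[
0\leq\frac{d}{d\epsilon}\Big|_{\epsilon=0^+}\mathcal E(K^\epsilon)=\frac{r\,\mathcal E(K)}{W}\,(z_u+z_v-w_{uv}).
\]
For an edge we can also use $-\eta$, so $z$ is a packing weight. Moreover $w_{uv}\leq z_u+z_v$ for every diagonal. This includes the diagonals whose ends are adjacent in $G$, because $w_{uv}$ only depends on $u$ and $v$. By Lemma~\ref{lemma:ptolemy}, $G$ is a triangulation. Proposition~\ref{prop:max} then gives $\mathcal E(K)\geq(3\ln3)^r$.

It follows that every element of $\mathcal C_n$ satisfies $\max_v\ell_v\geq n^{-1/r}\,3\ln3$. We let $r\to\infty$. By Lemma~\ref{lemma:core}, we conclude that
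\begin{equation}\label{eq:final}
\max_v\ell_v\geq3\ln3
\end{equation}
for all critical couplings on all periodic graphs. This is the inequality of Theorem~\ref{theo:main}.

\subsection{The equality case}

The homogeneous triangular lattice is critical at $K=\frac14\ln3$, so it achieves equality. Conversely, suppose that $K$ is critical and that $\max_v\ell_v=3\ln3$. Assume first that $G$ is $2$-connected.

Let $\Lambda'\subset\Lambda$ be a sublattice of finite index, and let $G'$ and $\eta$ be as in Proposition~\ref{prop:var} for the lattice $\Lambda'$. If $\sum_{e\ni v}\eta_e\leq0$ for all $v$, then $\sum_{e\in E'/\Lambda'}\eta_ew_e\leq0$. Otherwise we would have $\beta_c(K+\epsilon\eta)<1$ for small $\epsilon$, and the rescaled critical couplings would contradict \eqref{eq:final}. By Farkas' lemma, there is thus a $\Lambda'$-periodic packing weight $z$ on $G$ such that $w_{uv}\leq z_u+z_v$ for all the new edges $uv$ of $G'$.

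This weight is automatically $2\Lambda$-periodic. Indeed, let $\tau\in\Lambda$ and $d_v=z_{v+2\tau}-z_v$. As $w$ is $\Lambda$-periodic, $d$ takes opposite values at adjacent vertices. A walk from $v$ to $v+\tau$ followed by its translate has even length, so $d_{v+2\tau}=d_v$. Hence $z_{v+2k\tau}=z_v+kd_v$ for all $k$, and $d_v=0$ because $z$ is bounded.

Suppose that a face $f$ is not a triangle, and let $\delta_1,\dots,\delta_N$ be its diagonals. Take $\Lambda'=2N\Lambda$ and a primitive vector $\tau\in\Lambda$. For $j=1,\dots,N$, add the $\Lambda'$-orbit of the diagonal $\delta_j+2j\tau$ of the face $f+2j\tau$, unless its ends are already adjacent. These faces are distinct modulo $\Lambda'$, so the resulting graph $G'$ is admissible. The corresponding weight $z$ satisfies $w_{uv}\leq z_u+z_v$ for every pair $\delta_j+2j\tau$, hence for every $\delta_j$ by $2\Lambda$-periodicity. This contradicts Lemma~\ref{lemma:ptolemy}.

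So $G$ is a triangulation, and the choice $G'=G$ provides a periodic packing weight. By Proposition~\ref{prop:max}, $(G,K)$ is the homogeneous triangular lattice.

For a general $G$, the subgraph $G_0$ of Lemma~\ref{lemma:core} also achieves equality in \eqref{eq:final}, so it is the homogeneous triangular lattice. The edges of $G_0$ already contribute $3\ln3$ to $\ell_v$ at each of its vertices, so no other edge is attached to $G_0$. As $G$ is connected, $G=G_0$. This completes the proof of Theorem~\ref{theo:main}. \qed

\begin{remark}\label{rem:spectral}
Inequality \eqref{eq:mf} remains true on periodic graphs when $\|J\|$ is replaced by the spectral radius of the matrix $(J_{uv})$, but Theorem~\ref{theo:main} does not. Start from the triangular lattice with coupling $K$, and join a new spin in each face to its three vertices with a small coupling $k$. By the star-triangle transformation, this amounts to adding $\frac12\ln(\cosh3k/\cosh k)=2k^2+O(k^4)$ to $K$. With $L=\frac32\ln3$, the model is therefore critical when $6K=L-12k^2+O(k^4)$. Its spectral radius $\lambda$ solves $\lambda=6K+18k^2/\lambda$, so
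\[
\lambda=L-(12-18/L)\,k^2+O(k^4).
\]
This is less than $L$ for small $k>0$, since $L>\frac32$.
\end{remark}

This example raises a question that we leave open.

\begin{question}
What is the supremum, over doubly periodic planar ferromagnets, of the ratio of $T_c$ to the spectral radius of $(J_{uv})$? Is it attained?
\end{question}

\appendix

\section{Elementary inequalities}\label{sec:app}

This appendix contains the proofs of Lemmas~\ref{lemma:edge} and~\ref{lemma:corner}. We begin with the properties of $\Phi$.

\begin{lemma}\label{lemma:Phi}
Let $0\leq x\leq0.9$ and $|p|\leq1$. Then:
\begin{itemize}
\item[(i)] $\Phi(x,p)\geq c\rho(x)\big(p-\frac12+2x^2\big)$;
\item[(ii)] $\Phi(x,p)>-M$;
\item[(iii)] if $\Phi(x,p)>0$, then $\partial_x\Phi(x,p)>0$;
\item[(iv)] $\Phi(\cdot,1)$ is convex on $[0,0.9]$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $x=\sin\theta$ and $s=1/\cos\theta\in[1,2.3]$.

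(i) The difference $D$ of the two sides does not depend on $p$. It vanishes at $\theta=0$, and at $\theta=\pi/6$ by the choice of $\kappa$. Its derivative in $\theta$ is
\[
k(s)=s-\kappa-c\Big(\frac32s^2+2-\frac4{s^2}\Big),
\]
and $k(2/\sqrt3)=0$ by the choice of $c$. The function $k'(s)=1-c(3s+8/s^3)$ is concave. Its values at $1$, $2/\sqrt3$ and $2.3$ are $-0.16\ldots$, $0.08\ldots$ and $0.20\ldots$. Hence $k\geq0$ on $[2/\sqrt3,2.3]$, which gives $D\geq0$ for $\theta\geq\pi/6$. On $[1,2/\sqrt3]$, the function $k$ decreases and then increases to $0$. As $D$ vanishes at both ends of $[0,\pi/6]$, it must increase and then decrease on this interval, so it is non-negative there too.

(ii) By (i), $\Phi(x,p)\geq-c\sin3\theta/(2\cos\theta)$. Treating $\theta\leq\pi/4$, $\pi/4\leq\theta\leq\pi/3$ and $\theta\geq\pi/3$ separately, we see that $\sin3\theta/(2\cos\theta)\leq1/\sqrt2$. Finally, $c/\sqrt2=0.0746\ldots<M$.

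(iii) and (iv). We have $\partial_x\Phi=s(s-\kappa+cps^2)$. The second factor is increasing in $s$, because $2cs<1$. Together with $\Phi(0,p)=0$, this gives (iii). For $p=1$, the derivative of the product in $s$ is $2s-\kappa+3cs^2>0$, which gives (iv).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:edge}]
Set $q=1-x^2=y^2+2hy$. If $|x|\geq0.9$, then $q\leq0.19$. As $h\geq-c$, we get $y\leq c+\sqrt{c^2+0.19}<0.56$. So $1-\kappa y>0$, while $\partial_x\Psi=0$.

Suppose now that $|x|<0.9$, so that $q>0.19$. With $R=\sqrt{q+h^2}$, we have $y=R-h=q/(R+h)$ and $1-x^2+y^2=2yR$. Therefore
\[
\frac{2(1-\kappa y)}{1-x^2+y^2}=g(h),\qquad\text{where}\quad g(t)=\frac1q+\frac{t/q-\kappa}{\sqrt{q+t^2}} .
\]
One computes
\[
g'(t)=\frac{1+\kappa t}{(q+t^2)^{3/2}},\qquad \partial_x\Phi(x,p)=g(0)+cp\,g'(0).
\]
The function $g$ is strictly increasing on $[-c,\infty)$, so $g(h)\geq g(cp)$. For $-c\leq t<0$, clearly $g'(t)<g'(0)$. For $0<t\leq c$, we have $t^2/q<0.56\,t<0.06$, hence
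\[
(1+t^2/q)^{3/2}\leq1+1.6\,t^2/q<1+\kappa t ,
\]
that is, $g'(t)>g'(0)$. It follows that $g(cp)\geq g(0)+cp\,g'(0)$. Thus $g(h)\geq\partial_x\Phi(x,p)$, with equality only if $h=p=0$.

This proves the lemma where $|\Phi|<M$. Where $|\Phi|\geq M$, parts (ii) and (iii) of Lemma~\ref{lemma:Phi} show that $\partial_x\Phi>0$. The one-sided derivatives of $\Psi$ are then $0$ or $\partial_x\Phi$, and the conclusion follows.
\end{proof}

The corner inequality requires one more estimate.

\begin{lemma}\label{lemma:aux}
For $\frac18\leq\xi\leq x\leq0.9$,
\[
\Big(\xi+\frac12-2x^2\Big)\sqrt{\frac{\rho(x)}{1-x}}\ \leq\ \sqrt{\rho(\xi)(1-\xi)} .
\]
\end{lemma}

\begin{proof}
The function $\rho(\xi)(1-\xi)$ is the geometric mean of the concave functions $\xi(1-\xi)$ and $\xi/(1+\xi)$. So the right-hand side is concave in $\xi$, and it suffices to treat $\xi=x$ and $\xi=\frac18$. For $\xi=x$, the inequality reduces to $(1-2x)^2\geq0$.

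For $\xi=\frac18$, we may assume that $x^2<\frac5{16}$. The square of the left-hand side is
\[
\frac{25}{64}\cdot\frac{1-3.2x^2}{1-x}\cdot\frac{x(1-3.2x^2)}{\sqrt{1-x^2}} .
\]
The second factor is at most $1.1$, since $3.2x^2-1.1x+0.1$ has negative discriminant. For $0\leq t\leq\frac5{16}$, we have
\[
(1-t)(1-2.5t)^2-(1-3.2t)^2=t(0.4+1.01t-6.25t^2)\geq0 .
\]
The third factor is therefore at most $x(1-2.5x^2)<\frac14$. The product is less than $0.11$, whereas the square of the right-hand side is $\sqrt7/24>0.11$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:corner}]
By symmetry, assume that $x_1\geq x_2$. If $x_1\geq0.9$, then $\Psi(x_1,p_1)=M$ and there is nothing to prove. Let $x_1<0.9$. Then $z_0>0$ by \eqref{eq:corner}. Since $w_1,w_2\geq z_0$, the same equation gives $x_1+x_2\geq0$, so $|x_2|\leq x_1$. Truncation is an odd non-decreasing map, so it suffices to prove that
\[
\Sigma:=\Phi(x_1,p_1)+\Phi(x_2,p_2)\geq0 .
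\]

Set $A_1=p_1+x_2$, $A_2=p_2+x_1$ and $\Pi=(1-x_1)(1-x_2)$. Since $1+p_i=2z_0/w_i$, equation \eqref{eq:corner} reads
\[
(1+p_1)(1-x_1)+(1+p_2)(1-x_2)=(1+p_1)(1+p_2).
\]
This implies that $A_1,A_2>0$ and $A_1A_2=\Pi$. As $A_2\leq1+x_1$, we deduce that
\begin{equation}\label{eq:p1}
p_1\geq1-\frac{2(x_1+x_2)}{1+x_1}.
\end{equation}
Write $\rho_i=\rho(x_i)$.

\medskip\noindent\emph{Case $x_2<0$.} By \eqref{eq:p1}, $\Phi(x_1,p_1)\geq\Phi(x_1,1)-2c\rho_1(x_1+x_2)$. By Lemma~\ref{lemma:Phi}(iv),
\[
\Phi(x_2,p_2)\geq-\Phi(|x_2|,1)\geq\frac{x_2}{x_1}\,\Phi(x_1,1).
\]
Adding these bounds and using Lemma~\ref{lemma:Phi}(i), we get
\[
\Sigma\geq\frac{x_1+x_2}{x_1}\big(\Phi(x_1,1)-2c\rho_1x_1\big)\geq\frac{x_1+x_2}{x_1}\cdot\frac{c\rho_1}{2}(1-2x_1)^2\geq0 .
\]

\medskip\noindent\emph{Case $x_2\geq0$.} Set $B_1=x_2+\frac12-2x_1^2$ and $B_2=x_1+\frac12-2x_2^2$, so that $B_1\leq B_2$. By Lemma~\ref{lemma:Phi}(i),
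\begin{equation}\label{eq:Sigma}
\Sigma/c\ \geq\ \rho_1(A_1-B_1)+\rho_2(A_2-B_2).
\end{equation}
Let $s_i=\sqrt{1-x_i}$ and $s_0=1/\sqrt2$. Since $s_i+s_0>1$, we have $|x_i-\frac12|\geq|s_i-s_0|$. Hence
\begin{equation}\label{eq:amgm}
2\sqrt\Pi-B_1-B_2=2\big(x_1-\tfrac12\big)^2+2\big(x_2-\tfrac12\big)^2-(s_1-s_2)^2\geq0 .
\end{equation}
In particular $A_1+A_2\geq B_1+B_2$. If $A_1\geq B_1$, then $\Sigma\geq0$ follows from \eqref{eq:Sigma}, because $\rho_1\geq\rho_2\geq0$.

Suppose finally that $A_1<B_1$, that is, $p_1<\frac12-2x_1^2$. Then \eqref{eq:p1} gives
\[
2x_2>\tfrac12-\tfrac32x_1+2x_1^2+2x_1^3
=\tfrac14+2x_1\big(x_1-\tfrac14\big)^2+\big(3x_1^2-\tfrac{13}8x_1+\tfrac14\big)>\tfrac14 ,
\]
since the last quadratic has negative discriminant. As $B_1>0$, Lemma~\ref{lemma:aux} yields $\rho_1B_1^2\leq\rho_2\Pi$. Moreover $B_2\leq\Pi/B_1$ by \eqref{eq:amgm}. Therefore
\[
\rho_2(A_2-B_2)\geq\rho_2\Pi\Big(\frac1{A_1}-\frac1{B_1}\Big)\geq\frac{\rho_2\Pi}{B_1^2}\,(B_1-A_1)\geq\rho_1(B_1-A_1),
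\]
and $\Sigma\geq0$ by \eqref{eq:Sigma}.
\end{proof}

\end{document}
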